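\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{questions}{Questions}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
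\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Embedded minimal surfaces of even Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete embedded minimal surfaces in $\bR^{3}$ whose Morse index is even and positive: for every $m\ge3$ there is one of genus $3m-2$ with four ends, index $6m$ and nullity $4$. To our knowledge, every index previously computed for a nonflat complete embedded minimal surface of finite total curvature in $\bR^3$ is odd. We also prove that the genus and the number of ends do not determine the index, and that degenerate embedded minimal surfaces of finite total curvature exist. The surfaces are chains of nearly horizontal planes joined by $n$ small catenoidal necks. We reduce their second variation to a quadratic form attached to the graph whose vertices are the planes and whose edges are the necks. For a nondegenerate configuration of necks, the balancing conditions and the complex structure of the plane determine the signs of all eigenvalues but one, which belongs to the dilation of the configuration. When the necks of some layer have unequal potentials, that eigenvalue is positive, being to leading order the energy of a circulation in the graph, and the index equals $2n-2$.
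\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The parity of the index}
Let $M\subset\bR^{3}$ be a complete two-sided minimal surface, with unit normal $\nu$ and second fundamental form $A$. Its Morse index $\ind(M)$ is the index of
\[
Q(u)=\int_{M}|\nabla u|^{2}-|A|^{2}u^{2}
\]
on compactly supported functions. Its nullity $\nul(M)$ is the dimension of the space of bounded Jacobi fields, that is, of bounded solutions of $\Delta u+|A|^{2}u=0$. Fischer-Colbrie \cite{FC} proved that the index is finite exactly when the total curvature is finite. In that case the Gauss map has a finite degree $d$, and $d=g+N-1$ if $M$ is embedded with genus $g$ and $N$ ends.

The catenoid and Enneper's surface are the only examples of index one \cite{LR}. Answering questions of Choe \cite{Choe} and Hoffman, Chodosh and Maximo \cite{CM1,CM2} showed that index two does not occur, and that index three does not occur for embedded surfaces. They also proved lower bounds for the index which are linear in $g$ and $N$. Exact values are scarce. A generic Gauss map in genus zero has index $2d-1$ \cite{EK,MR}. The Costa--Hoffman--Meeks surfaces have index $2g+3=2d-1$ and nullity $4$, by work of Nayatani \cite{Nayatani} completed by Morabito \cite{Morabito}.

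The nullity governs the deformation theory of P\'erez and Ros \cite{PR}. If the ends of an embedded surface are horizontal, then the translations and the rotation about a vertical axis induce bounded Jacobi fields. When there are no others, the moduli space is a manifold of the expected dimension near $M$. We call $M$ \emph{degenerate} if it carries a Jacobi field which tends to zero at every end and is not induced by a Killing field.

\begin{questions}
Let $M\subset\bR^{3}$ be a nonflat complete embedded minimal surface of finite total curvature. Must $\ind(M)$ be odd? Is it determined by the genus and the number of ends? Must $M$ be nondegenerate?
\end{questions}

All computations known to us are consistent with three positive answers, and to our knowledge the three questions have remained open. We answer each of them in the negative. Even indices do occur for triply periodic surfaces in their quotient tori \cite{ES}. For recent index computations for one-sided surfaces, and for surfaces in the sphere and the ball, see \cite{TGM,KZ,KS}.

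\subsection{Chains of planes}\label{ss:chains}
Our surfaces are of the type introduced by Traizet \cite{T1}. They consist of $N\ge3$ nearly horizontal sheets, consecutive sheets being joined by small catenoidal necks. We write $\bR^{3}=\bC\times\bR$.

Let $\cA$ be a set of $n$ \emph{necks}, with a surjective map $i:\cA\to\{1,\dots,N-1\}$. The neck $a$ belongs to the \emph{layer} $i(a)$ and joins the sheets $i(a)$ and $i(a)+1$. The sheets and the necks are the vertices and the edges of a graph. Its incidence matrix $D$ has $D_{ja}=1$ for $j=i(a)+1$, $D_{ja}=-1$ for $j=i(a)$, and $D_{ja}=0$ otherwise. The matrix $J:=D^{\mathsf T}D$ has $J_{ab}=2$ if $a$ and $b$ lie in the same layer, $J_{ab}=-1$ if they lie in adjacent layers, and $J_{ab}=0$ otherwise.

A \emph{configuration} $(p,\gamma)$ consists of points $p_{a}\in\bC$, with $p_{a}\ne p_{b}$ whenever $a\ne b$ and $J_{ab}\ne0$, and of weights $\gamma_{1},\dots,\gamma_{N-1}>0$. We regard $\gamma$ as a vector in $\bR^{\cA}$ by setting $\gamma_{a}:=\gamma_{i(a)}$. For $c\in\bR^{\cA}$ put
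\begin{equation}\label{eq:WV}
\cW(p,c):=\frac12\sum_{a\ne b}J_{ab}c_{a}c_{b}\log(p_{a}-p_{b}),\qquad
V_{a}(p,c):=\sum_{b\ne a}J_{ab}c_{b}\log|p_{a}-p_{b}| ,
\end{equation}
omitting the terms with $J_{ab}=0$. Only the real part and the $p$-derivatives of $\cW$ are used. We write $\cW''$ for its complex Hessian in $p$.

\begin{definition}\label{def:config}
A configuration is
\begin{itemize}
\item \emph{balanced} if $\partial_{p}\cW(p,\gamma)=0$;
\item \emph{ordered} if $(D\gamma)_{1}<\dots<(D\gamma)_{N}$;
\item \emph{nondegenerate} if $\cW''(p,\gamma)$ has rank $n-2$ and $W(\gamma):=\frac12\sum_{a\ne b}J_{ab}\gamma_{a}\gamma_{b}$ has nonzero gradient with respect to $(\gamma_1,\dots,\gamma_{N-1})$;
\item \emph{uneven} if $V_{a}(p,\gamma)\ne V_{b}(p,\gamma)$ for two necks $a,b$ of the same layer.
\end{itemize}
\end{definition}

The first three conditions are the hypotheses of Traizet's existence theorem. The fourth is the one which determines the index.

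\subsection{Results}

\begin{theoremA}
For every integer $m\ge3$ there is a complete embedded minimal surface $M\subset\bR^{3}$ of finite total curvature, with genus $3m-2$ and four ends, such that
\[
\ind(M)=6m,\qquad \nul(M)=4 .
\]
\end{theoremA}

The first surface in this list has genus $7$ and index $18$. The next theorem answers the other two questions.

\begin{theoremB}\leavevmode
\begin{enumerate}
\item[(i)] For every odd $m\ge3$ there is also a complete embedded minimal surface of finite total curvature with genus $3m-2$, four ends and odd index.
\item[(ii)] For every even $m\ge6$ there is a degenerate complete embedded minimal surface of finite total curvature with genus $2m-1$ and four ends.
\end{enumerate}
\end{theoremB}

\subsection{A general formula}
Theorem A is a special case of the following result, in which no symmetry is assumed.

\begin{theoremC}
Let $(p,\gamma)$ be a balanced, ordered, nondegenerate and uneven configuration with $N$ sheets and $n$ necks. For all small $t>0$ there is a complete embedded minimal surface $M_{t}$ of finite total curvature, with genus $n-N+1$ and $N$ ends, whose necks lie over the points $p_{a}+o(1)$ and have waist radii $t(\gamma_{a}+o(1))$, such that
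\[
\ind(M_{t})=2n-2,\qquad\nul(M_{t})=4 .
\]
\end{theoremC}

Here $d=n$, so the index is one less than the familiar value $2d-1$. The existence of surfaces with this geometry is due to Traizet. What is new in Theorem C is the computation of the index and the nullity.

\subsection{Method}
We follow the strategy by which Pigazzini \cite{Pig} proved Yau's eigenvalue conjecture for stacked Clifford tori. He cuts the surface into blocks and channels and replaces the low spectrum by that of a weighted graph. He then evaluates the critical eigenvalue by means of the balancing conditions, which are expressed through the same operator $D^{\mathsf T}D$. We apply this scheme to the Jacobi operator in place of the Laplacian.

Each neck contributes one negative direction and three approximate Jacobi fields, its translations. The vertical translations are controlled by the conductance of the channels, which is of order $1/\ell$ with $\ell=\log(2/t)$. They give positive directions, apart from the translation of the whole surface. On the horizontal translations $\xi\in\bC^{\cA}$, the form $Q$ reduces to $2\pi t^{2}$ times
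\[
\fq(\xi)=\re\cW''(\xi,\xi)+\langle B\xi,\Lambda^{-1}B\xi\rangle .
\]
Here $B$ takes values in the space $\ker D$ of circulations of the graph, and $\Lambda=2\ell+O(1)$ plays the role of a resistance.

The first term is the real part of a complex quadratic form, so it has $n-2$ negative and $n-2$ positive directions. Its kernel consists of three rigid motions and the dilation $\xi=p$. The identity $J=D^{\mathsf T}D$ shows that $Bp$ measures the differences between neck sizes within the layers. For an uneven configuration the dilation is therefore a positive direction, with $\fq(p)$ of order $\ell^{-3}$. Since the errors of the reduction are powers of $t$, this sign survives.

\subsection{What is taken from earlier work}
The configurations, the balancing equations and the use of symmetric rings and polynomials to solve them come from \cite{T1}. Families of these surfaces were explored numerically in \cite{T2}. We construct the surfaces again, by a different method, because we need quantitative estimates and because Theorem B involves configurations which are not nondegenerate. The matching of catenoids with singular harmonic functions, keeping all logarithms, is the one used in Kapouleas's linearised doubling \cite{Kap}. Kapouleas and Zou \cite{KZ} computed the index of certain doublings of $\bS^{2}$ in $\bS^3$ by analysing the Jacobi spectrum on the building blocks. Our proofs rely on none of these results, only on standard elliptic theory, degree theory and the facts recalled in Section \ref{sec:prelim}.

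\subsection{Organisation}
Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:model} analyses the form $\fq$. Section \ref{sec:initial} defines the initial surfaces, and Section \ref{sec:linear} gives the linear estimates. Section \ref{sec:reduction} constructs the minimal surfaces and proves the reduction theorem. Section \ref{sec:rings} studies two explicit families of configurations. Section \ref{sec:proof} proves Theorems A, B and C, and Section \ref{sec:remarks} lists what remains open.

\begin{convention}\label{conv}
The configuration $(p,\gamma)$ ranges over a fixed compact set of ordered configurations, $t>0$ is small, and $\ell:=\log(2/t)$. Constants $C$ depend only on this compact set. We write $x\prec y$ if $|x|\le C\ell^{C}y$. A dot denotes the Euclidean product in $\bC=\bR^{2}$ or in $\bR^3$. We fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$.

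A \emph{symmetry group} of a configuration is a finite group $G<O(2)$ acting on $\cA$, preserving the layers, with $p_{\mathfrak ga}=\mathfrak gp_{a}$. It acts on $\bR^{3}$ preserving the height, on $\bR^{\cA}$ by permutations, and on $\bC^{\cA}$ by $(\mathfrak g\xi)_{\mathfrak ga}=\mathfrak g\xi_{a}$. All choices below are made $G$-invariantly.
\end{convention}

\section{Preliminaries}\label{sec:prelim}

A complete minimal surface $M$ of finite total curvature is conformally a compact Riemann surface $\overline M$ with finitely many points removed, and $Q$ extends to $H^{1}(\overline M)$. The index of $M$ is the index of this extension, and the bounded Jacobi fields form its kernel \cite{FC,MR}. If $K$ is a Killing field or the generator of a dilation, then $K\cdot\nu$ is a Jacobi field.

On any surface, the integral over a compact domain of the product of the mean curvature vector with a Killing field equals the flux of that field through the boundary. We refer to this as the flux formula.

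\begin{lemma}\label{lem:split}
Let $Q$ be a bounded symmetric form on a Hilbert space $X=X_{+}\oplus X_{-}$, with $\dim X_{-}<\infty$ and $\pm Q\ge\kappa\|\cdot\|^{2}$ on $X_{\pm}$ for some $\kappa>0$. Then $Q$ has index $\dim X_{-}$, and the associated map $X\to X^{*}$ has an inverse of norm at most $2/\kappa$.
\end{lemma}

\begin{proof}
For $x=x_{+}+x_{-}$ we have
\[
Q(x,x_{+}-x_{-})=Q(x_{+})-Q(x_{-})\ge\tfrac\kappa2\|x\|\,\|x_{+}-x_{-}\| .
\]
So the associated self-adjoint operator is bounded below by $\kappa/2$, and it is invertible. A negative subspace meets $X_{+}$ trivially, which gives the index.
\end{proof}

\section{Balancing and the reduced Hessian}\label{sec:model}

The neck $a$ will have waist radius $\tau_{a}:=tc_{a}$, where $c$ solves the \emph{matching equations}
\begin{equation}\label{eq:match}
2c_{a}(\ell-\log c_{a})-V_{a}(p,c)=2\ell\gamma_{a}\qquad(a\in\cA).
\end{equation}
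Dividing by $2\ell$ and applying the contraction principle, we find a unique solution near $\gamma$. It is smooth in $(p,\gamma)$ and satisfies
\begin{equation}\label{eq:c}
c_{a}=\gamma_{a}+\frac{V_{a}(p,\gamma)+2\gamma_{a}\log\gamma_{a}}{2\ell}+O(\ell^{-2}).
\end{equation}
Consider the following function of the independent variables $p$ and $c$:
\[
\fe(p,c):=\re\cW(p,c)-\sum_{a}c_{a}^{2}\bigl(\ell-\log c_{a}+\tfrac12\bigr).
\]
Its partial derivatives are
\begin{equation}\label{eq:de}
\partial_{c_{a}}\fe=V_{a}-2c_{a}(\ell-\log c_{a}),\qquad
\nabla_{p_{a}}\fe=c_{a}\nabla_{p_{a}}V_{a}=\overline{\partial_{p_{a}}\cW}.
\end{equation}
From now on, derivatives of $\fe$, $\cW$ and $V$ are evaluated at the solution of \eqref{eq:match} unless stated otherwise.

Let $Z:=\ker D\subset\bR^{\cA}$. It consists of the vectors whose sum over each layer vanishes. Its orthogonal complement is the range of $D^{\mathsf T}$, the space of vectors which are constant on layers. Let $\Pi$ be the orthogonal projection onto $Z$, and define
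\[
B\xi:=\Pi\,d_{p}V(\xi)\quad(\xi\in\bC^{\cA}),\qquad
\Lambda:=-\Pi\,\partial_{c}^{2}\fe\big|_{Z}=2\ell I+O(1).
\]
On $\bC^{\cA}\oplus Z$ the Hessian of $\fe$ is $\re\cW''(\xi,\xi)+2\langle B\xi,\eta\rangle-\langle\Lambda\eta,\eta\rangle$. It is stationary in $\eta$ at $\eta=\Lambda^{-1}B\xi$, and its value there is the \emph{reduced Hessian}
\begin{equation}\label{eq:q}
\fq(\xi):=\re\cW''(\xi,\xi)+\langle B\xi,\Lambda^{-1}B\xi\rangle .
\end{equation}

\begin{lemma}[The dilation]\label{lem:dilation}
We have $Bp=-\ell^{-1}\Pi V(p,\gamma)+O(\ell^{-2})$. If $|\nabla_{p}\fe|\le t^{1/2}$, then $|\cW''(p,\xi)|\le t^{1/2}|\xi|$ for all $\xi\in\bC^\cA$.
\end{lemma}

\begin{proof}
By \eqref{eq:WV}, $d_{p}V_{a}(p)=\sum_{b\ne a}J_{ab}c_{b}=(D^{\mathsf T}Dc)_{a}-2c_{a}$. Since $\Pi D^{\mathsf T}=0$, this gives $Bp=-2\Pi c$, and the first claim follows from \eqref{eq:c}. The functions $\partial_{p_{a}}\cW$ are homogeneous of degree $-1$ in $p$. Hence $\cW''(p,\xi)=-\sum_{a}\xi_{a}\partial_{p_{a}}\cW$, which gives the second claim.
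\end{proof}

\begin{proposition}[Signature]\label{prop:signature}
Let $(p^{t},\gamma^{t})$ converge, as $t\to0$, to a balanced and uneven configuration $(p,\gamma)$, and suppose that $|\nabla_{p}\fe|\le t^{1/2}$ at $(p^{t},\gamma^{t})$. Let $E\subset\bC^{\cA}$ be a complex subspace containing every $p^{t}$, and let $r$ be the rank of $\cW''(p,\gamma)$ on $E$. Then, for small $t$, every real quadratic form $\tilde\fq$ with $|\tilde\fq(\xi)-\fq(\xi)|\le t^{1/4}|\xi|^{2}$ has at least $r$ negative and at least $r+1$ positive eigenvalues on $E$.
\end{proposition}

\begin{proof}
Multiplication by $\sqrt{-1}$ reverses the sign of $\re\cW''(p,\gamma)$. So there are real $r$-dimensional subspaces $E_{+}$ and $E_{-}$ of $E$ on which this form is positive and negative definite respectively. As $\tilde\fq$ converges to it, $\tilde\fq$ is negative definite on $E_{-}$.

Now let $\xi\in E_{+}$ and $\lambda\in\bR$. The configuration is uneven, so Lemma \ref{lem:dilation} gives $|Bp^{t}|\ge\kappa/\ell$ for a constant $\kappa>0$. After decreasing $\kappa$, the same lemma gives
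\begin{align*}
\tilde\fq(\xi+\lambda p^{t})&\ge\kappa|\xi|^{2}+\frac{1}{3\ell}\,|B\xi+\lambda Bp^{t}|^{2}-Ct^{1/4}(|\xi|^{2}+\lambda^{2})\\
&\ge\Bigl(\kappa-\frac C\ell\Bigr)|\xi|^{2}+\frac{\kappa^{2}}{6\ell^{3}}\lambda^{2}-Ct^{1/4}(|\xi|^{2}+\lambda^{2}).
\end{align*}
For small $t$ this is positive unless $(\xi,\lambda)=0$.
\end{proof}

\section{The initial surfaces}\label{sec:initial}

Set $h_{1}:=0$ and $h_{j+1}:=h_{j}+2t\ell\gamma_{j}$, and define
\[
u_{j}(z):=h_{j}+\sum_{a}D_{ja}\tau_{a}\log|z-p_{a}|,\qquad
R_{ja}(z):=u_{j}(z)-D_{ja}\tau_{a}\log|z-p_{a}| .
\]
Fix $\delta>0$ such that, for each $j$, the discs $B(p_{a},4\delta)$ with $D_{ja}\ne0$ are disjoint. Near $p_{a}$ we write $r=|z-p_{a}|$. Equation \eqref{eq:match} says that $\sum_{j}D_{ja}R_{ja}(p_{a})=2\tau_{a}\log(2/\tau_{a})$. Hence there is a height $y_{a}$ such that
\begin{equation}\label{eq:y}
R_{ja}(p_{a})=y_{a}+D_{ja}\tau_{a}\log(2/\tau_{a})\qquad\text{for both $j$ with }D_{ja}\ne0 .
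\end{equation}
The two halves of the vertical catenoid with waist radius $\tau_{a}$ and centre $(p_{a},y_{a})$ are the graphs of $v_{ja}:=y_{a}+D_{ja}\tau_{a}\arcosh(r/\tau_{a})$. By \eqref{eq:y},
\begin{equation}\label{eq:diff}
r^{k}\,|\nabla^{k}(u_{j}-v_{ja})|\le C_{k}\bigl(tr+t^{3}r^{-2}\bigr)\qquad(2\tau_{a}\le r\le2\delta,\ k\ge0).
\end{equation}

The $j$-th sheet of the \emph{initial surface} $M^{0}$ is a graph over the complement of the discs $B(p_{a},\tau_{a})$ with $D_{ja}\ne0$. It is the graph of $v_{ja}+\chi(r/t^{2/3})(u_{j}-v_{ja})$ where $r\le\delta$, and of $u_{j}$ elsewhere. The sheets fit together along the waists to form a smooth connected surface of genus $n-N+1$ with $N$ ends. We orient it so that the vertical component $\nu_3$ of the normal has sign $(-1)^{j}$ on the $j$-th sheet.

The \emph{channel} $\cK_{a}$ is the part of the sheets $i(a)$ and $i(a)+1$ lying over $r\le\delta$. We give it coordinates $(s,\theta)$ by
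\[
z=p_{a}+\tau_{a}\cosh s\;e^{i\theta},\qquad|s|\le s_{a}:=\arcosh(\delta/\tau_{a})=\ell+O(1),
\]
with $s>0$ on the upper sheet. What remains of the $j$-th sheet is the \emph{block} $\Omega_{j}$, which we identify with its projection to $\bC$.

Let $\varrho$ be a smooth positive function on $M^{0}$ which equals $r$ on the channels, equals $|z|$ for large $|z|$, and is uniformly smooth and comparable to $1$ in between. Put
\[
\hat g:=\varrho^{-2}g,\qquad\omega:=\min\{1,\varrho^{-1}\},
\]
where $g$ is the induced metric, and let $d\hat A$ be the area element of $\hat g$. The metric $\hat g$ has uniformly bounded geometry, and $\int\omega\,d\hat A\le C\ell$. Moreover $\varrho|A|\le Ct/\varrho\le C$, with the same bounds for derivatives taken with respect to $\hat g$.

We write $|\varphi|_{2}$ for the supremum of the $C^{2,1/2}$ norms of $\varphi$ on unit balls of $\hat g$. We write $|f|_{\omega}$ for the supremum of $\omega^{-1}$ times the $C^{0,1/2}$ norms of $f$ on these balls. Let $\cH$ be the Hilbert space with norm
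\[
\|u\|^{2}:=\int_{M^{0}}\bigl(|du|_{\hat g}^{2}+\omega u^{2}\bigr)\,d\hat A .
\]
As a topological vector space, it is $H^{1}$ of the compactified surface. On $\cH$ we define the \emph{model form}
\[
Q^{\circ}(u):=\sum_{a}Q^{\circ}_{a}(u)+\sum_{j}\int_{\Omega_{j}}|\nabla u|^{2}\,dx\,dy,\qquad
Q^{\circ}_{a}(u):=\int_{\cK_{a}}\bigl(u_{s}^{2}+u_{\theta}^{2}-2u^{2}\sech^{2}s\bigr)\,ds\,d\theta .
\]

\begin{lemma}\label{lem:initial}
For small $t$ the following hold.
\begin{enumerate}
\item[(i)] The mean curvature of $M^{0}$ satisfies $|\varrho^{2}H|_{\omega}\le Ct^{5/3}$.
\item[(ii)] If $|\varphi|_{2}\le t^{3/2}$, the normal graph of $\varphi$ over $M^{0}$ is embedded. Its mean curvature $H[\varphi]$ satisfies
\[
\varrho^{2}H[\varphi]=\varrho^{2}H+\hat L\varphi+\cQ(\varphi),\qquad\hat L:=\varrho^{2}(\Delta+|A|^{2}),
\]
where $\cQ(0)=0$ and $|\cQ(\varphi)-\cQ(\varphi')|_{\omega}\le Ct^{-1}(|\varphi|_{2}+|\varphi'|_{2})|\varphi-\varphi'|_{2}$.
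\item[(iii)] If $|\varphi|_{2}\prec t^{5/3}$, the form $Q$ of the normal graph, pulled back to $M^{0}$, satisfies
\begin{equation}\label{eq:close}
|Q(u)-Q^{\circ}(u)|\le t^{1/2}\|u\|^{2}\qquad(u\in\cH).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The surface is a catenoid for $r\le t^{2/3}$. For $t^{2/3}\le r\le2t^{2/3}$ it differs from the catenoid by $O(t^{5/3})$ in scale-invariant norms, by \eqref{eq:diff}. Elsewhere it is the graph of a harmonic function, so that
\[
\varrho^{2}H=O\bigl(\varrho^{2}|\nabla u_{j}|^{2}|\nabla^{2}u_{j}|\bigr)=O(t^{3}\varrho^{-2}),
\]
and there $\varrho\ge t^{2/3}$.

(ii) Outside the discs $B(p_{a},\delta)$ of the layer $j$ we have $u_{j+1}-u_{j}\ge2t\ell\gamma_{j}-Ct$. Indeed, the poles of the adjacent layers only increase this difference, and at infinity it grows like $t\bigl((Dc)_{j+1}-(Dc)_{j}\bigr)\log|z|$, with a positive coefficient because the configuration is ordered. Over one of these discs, the channel lies between the heights $h_{j}-Ct$ and $h_{j+1}+Ct$. All other sheets lie there below $h_{j-1}+Ct$ or above $h_{j+2}-Ct$. Hence $M^{0}$ is embedded and has a tubular neighbourhood of radius $t/C$, so the normal graph is embedded.

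After dilation by $\varrho^{-1}$ about any point, $M^{0}$ has bounded geometry and $\varphi$ becomes $\varphi/\varrho$. The Taylor remainder $\cQ(\varphi)$ is therefore locally $O(\varrho^{-1}|\varphi|_{2}^{2})$, with the corresponding Lipschitz estimate. Finally $\varrho^{-1}\le Ct^{-1}\omega$.

(iii) By \eqref{eq:diff}, the conformal structure of $M^{0}$ and the potential $\varrho^{2}|A|^{2}$ differ from those of the model by $O(t)$ and $O(t\omega)$ respectively. Passing to the normal graph changes both by $O(|\varphi|_{2}/\varrho)\prec t^{2/3}\omega$.
\end{proof}

\section{The channel inequality and the linear theory}\label{sec:linear}

Let $\bar w(s)$ be the mean in $\theta$ of a function $w$ on a channel. The Cauchy--Schwarz inequality gives the channel inequality (compare \cite[Lemma 5.1]{Pig})
\[
\bigl(\bar w(s)-\bar w(s')\bigr)^{2}\le\frac{|s-s'|}{2\pi}\int_{\cK_{a}}|\nabla w|^{2}\,ds\,d\theta .
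\]
Combining it with Wirtinger's inequality in $\theta$, we find that if $\int_{\cK_{a}}w\sech^{2}s\,ds\,d\theta=0$, then
\begin{equation}\label{eq:channel}
\sup_{s}\int_{0}^{2\pi}w(s,\theta)^{2}\,d\theta+\int_{\cK_{a}}w^{2}\,ds\,d\theta\ \prec\ \int_{\cK_{a}}|\nabla w|^{2}\,ds\,d\theta .
\end{equation}

With $\vartheta_{a}:=1-\chi(4r/\delta)$, define the following functions, supported in $\cK_{a}$:
\[
\zeta_{a,0}:=\vartheta_{a}\sech^{2}s,\qquad
\zeta_{a,1}+i\zeta_{a,2}:=\zeta_{a,0}\,e^{i\theta}\sech s,\qquad
\zeta_{a,3}:=\zeta_{a,0}\tanh s .
\]
Let $\cZ$ be the span of the $2n+1$ functions $\zeta_{a,1}$, $\zeta_{a,2}$ and $\sum_{i(a)=1}\zeta_{a,3}$. Put
\[
X:=\Bigl\{u\in\cH:\int u\zeta\,d\hat A=0\ \text{for all }\zeta\in\cZ\Bigr\},\qquad
X_{+}:=\Bigl\{u\in X:\int u\zeta_{a,0}\,d\hat A=0\ \text{for all }a\Bigr\}.
\]
The part $|s|<2$ of a catenoid is strictly unstable. So we can fix an even function $\psi(s)\ge0$, supported in $[-2,2]$, with $\int(\psi'^{2}-2\psi^{2}\sech^{2}s)\,ds<0$. Let $X_{-}$ be the span of its $n$ copies on the channels. Then $X=X_{+}\oplus X_{-}$, and $X_{-}\cong\bR^{\cA}$ as a representation of any symmetry group.

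\begin{proposition}\label{prop:gap}
Let $Q$ be a symmetric form on $\cH$ satisfying \eqref{eq:close}. For small $t$ we have $\pm Q(u)\ge\ell^{-C}\|u\|^{2}$ on $X_{\pm}$. In particular $Q|_{X}$ has index $n$ and an inverse of norm $\prec1$.
\end{proposition}

\begin{proof}
It suffices to treat $Q^{\circ}$. The claim for $X_{-}$ is clear, and the last assertion follows from Lemma \ref{lem:split}. It remains to consider $X_{+}$.

\emph{Step 1: one channel.} Suppose that $w$ is orthogonal in $L^{2}(\cK_{a},\sech^{2}s\,ds\,d\theta)$ to $1$, $\tanh s$ and $e^{\pm i\theta}\sech s$. We claim that
\begin{equation}\label{eq:quarter}
Q^{\circ}_{a}(w)\ge\frac14\int_{\cK_{a}}|\nabla w|^{2}\,ds\,d\theta .
\end{equation}
Extend $w$ to $\bR\times\bS^{1}$ as a function which is bounded and harmonic for $|s|>s_{a}$. A Fourier expansion in $\theta$ shows that this multiplies the Dirichlet integral by at most $1+\coth s_{a}$.

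The metric $\sech^{2}s\,(ds^{2}+d\theta^{2})$ is that of the unit sphere, and the four functions above span the spherical harmonics of degree at most one. By \eqref{eq:channel}, the components of the extension along them are $\prec t^{2}\|\nabla w\|_{L^{2}}$. The next eigenvalue of the sphere is $6$. Therefore
\[
\int_{\cK_{a}}w^{2}\sech^{2}s\,ds\,d\theta\le\bigl(\tfrac13+o(1)\bigr)\int_{\cK_{a}}|\nabla w|^{2}\,ds\,d\theta ,
\]
which proves \eqref{eq:quarter}.

\emph{Step 2: energy.} Let $u\in X_{+}$. On $\cK_{a}$ write $u=\beta_{a}\tanh s+w_{a}+w_{a}'$, where $w_{a}$ is as in Step 1 and $w_{a}'$ is a combination of $1$ and $e^{\pm i\theta}\sech s$. By the definition of $X_{+}$, the coefficients of $w_{a}'$ and the sum $\sum_{i(a)=1}\beta_{a}$ are $\prec t\|u\|$.

The function $\tanh s$ solves the Euler--Lagrange equation of $Q^{\circ}_{a}$, and its derivative at $\pm s_{a}$ is $O(t^{2})$. Hence \eqref{eq:quarter} gives
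\begin{equation}\label{eq:energy}
Q^{\circ}(u)\ge\tfrac14\cE-Ct\ell^{C}\|u\|^{2},\qquad
\cE:=\sum_{a}\int_{\cK_{a}}|\nabla w_{a}|^{2}\,ds\,d\theta+\sum_{j}\int_{\Omega_{j}}|\nabla u|^{2}\,dx\,dy .
\end{equation}

\emph{Step 3: the graph.} Let $\kappa_{j}$ be the mean of $u$ on $\Omega_{j}$ with respect to $\omega\,d\hat A$. After an inversion, $\Omega_{j}$ is a bounded domain with controlled smooth boundary. So the Poincar\'e and trace inequalities bound by $C\cE^{1/2}$ both the $\cH$-norm of $u-\kappa_{j}$ on $\Omega_{j}$ and its means on the boundary circles. Comparing the means at the two ends of $\cK_{a}$ and using \eqref{eq:channel}, we obtain
\[
|\beta_{a}-\kappa_{i(a)+1}|+|\beta_{a}+\kappa_{i(a)}|\prec\cE^{1/2}+t\|u\| .
\]
The graph is connected, so the numbers $(-1)^{i(a)}\beta_{a}$ all agree up to this error. Their sum over the first layer is $\prec t\|u\|$. Hence all $\beta_{a}$ and all $\kappa_{j}$ are $\prec\cE^{1/2}+t\|u\|$. Using \eqref{eq:channel} once more gives $\|u\|\prec\cE^{1/2}+t\|u\|$, and so $\|u\|^{2}\prec\cE$. Together with \eqref{eq:energy}, this proves the proposition.
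\end{proof}

\begin{lemma}\label{lem:inverse}
If $|f|_{\omega}<\infty$, there is a unique $\varphi=\mathsf Gf\in X$ with $\hat L\varphi-f\in\cZ$. It satisfies $|\varphi|_{2}\prec|f|_{\omega}$. On each end, $\varphi$ differs from a constant by $O(\varrho^{-1/2})$, together with two derivatives with respect to $\hat g$.
\end{lemma}

\begin{proof}
The functional $v\mapsto\int fv\,d\hat A$ has norm $\prec|f|_{\omega}$ on $\cH$. Apply Proposition \ref{prop:gap} to the form $Q$ of $M^{0}$. It gives a unique $\varphi\in X$ with $Q(\varphi,v)=-\int fv\,d\hat A$ for all $v\in X$, and $\|\varphi\|\prec|f|_{\omega}$. This is the weak form of $\hat L\varphi-f\in\cZ$. Testing against the generators of $\cZ$ shows that the coefficients of $\hat L\varphi-f$ are $\prec|f|_{\omega}$. Local Schauder estimates now give the bound away from the ends.

On an end use the coordinate $1/z$. There $\varphi$ is a weak solution, in a disc, of an elliptic equation with Lipschitz leading coefficients, bounded potential and right-hand side $O(|z|)$, which belongs to $L^{3/2}$. So $\varphi\in W^{2,3/2}\subset C^{0,1/2}$, with norm $\prec|f|_{\omega}$. Schauder estimates for $\varphi-\varphi(\infty)$ on unit balls of $\hat g$ finish the proof.
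\end{proof}

\section{The minimal surfaces and their index}\label{sec:reduction}

\subsection{Construction}

\begin{proposition}\label{prop:exist}
For small $t$ there are normal graphs $M(p,\gamma,t)$ over $M^{0}$, of functions $\varphi$ with $|\varphi|_{2}\prec t^{5/3}$, and vectors $\Phi(p,\gamma,t)\in\bC^{\cA}$. They depend continuously on $(p,\gamma)$, are invariant under every symmetry group of the configuration, and have the following properties.
\begin{enumerate}
\item[(i)] $|\Phi-\nabla_{p}\fe|\le t^{1/2}$.
\item[(ii)] $\sum_{a}\Phi_{a}=0$ and $\bigl|\im\sum_{a}\bar p_{a}\Phi_{a}\bigr|\le Ct|\Phi|$.
\item[(iii)] If $\Phi=0$, then $M(p,\gamma,t)$ is a complete embedded minimal surface of finite total curvature, with genus $n-N+1$ and $N$ horizontal ends.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:initial} and \ref{lem:inverse}, the map $\varphi\mapsto-\mathsf G(\varrho^{2}H+\cQ(\varphi))$ is a contraction of the ball $|\varphi|_{2}\le t^{3/2}$. Its fixed point satisfies $|\varphi|_{2}\prec t^{5/3}$ and
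\[
\varrho^{2}H[\varphi]=:\zeta\in\cZ .
\]
It is invariant by uniqueness. It is continuous in $(p,\gamma)$, once nearby initial surfaces are identified by diffeomorphisms which preserve $z$ outside a compact set.

Let $M$ be the normal graph of $\varphi$. It is complete and embedded, and $|A|=O(\varrho^{-2})$ on its ends. Where $\varrho\ge t^{1/2}$, its $j$-th sheet is the graph of a function $U_{j}$ with
\begin{equation}\label{eq:U}
\varrho^{k}|\nabla^{k}(U_{j}-u_{j})|\prec t^{5/3}\qquad(k\le2).
\end{equation}

Let $-2\pi t^{2}\Phi_{a}$ be the horizontal part of the integral of the outer conormal along the two circles $r=\delta$ which bound the neck $a$ of $M$. On the graph of $U$, the component of such an integral in a horizontal direction $e$ is
\[
\oint\Bigl(\tfrac12|\nabla U|^{2}\,e\cdot\partial_{r}-\partial_{r}U\,\partial_{e}U\Bigr)+O(\sup|\nabla U|^{4}).
\]
For $U=\tau\log r+R$ with $R$ harmonic, the displayed integral equals $-2\pi\tau\,\partial_{e}R(p_{a})$. Since $\sum_{j}D_{ja}\nabla R_{ja}(p_{a})=t\nabla_{p_{a}}V_{a}$, equations \eqref{eq:de} and \eqref{eq:U} give $\Phi-\nabla_{p}\fe\prec t^{2/3}$. This proves (i).

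Next consider large circles on the ends. By the decay in Lemma \ref{lem:inverse}, the horizontal flux and the torque about the vertical axis tend to zero on each end. The vertical flux on the $j$-th end tends to $2\pi t(Dc)_{j}$, and these numbers add up to zero. As $H[\varphi]$ is supported in the necks, the flux formula gives $\sum_{a}\Phi_{a}=0$ and $\int_{M}H[\varphi]\,\nu_{3}=0$.

On bounded ranges of $s$ in a channel, $\nu=\pm(e^{i\theta}\sech s,-\tanh s)+o(1)$. Consider the linear map which sends $\zeta\in\cZ$ to the $2n+1$ numbers
\[
\int_{\cK_{a}}\varrho^{-2}\zeta\,\nu_{1},\qquad\int_{\cK_{a}}\varrho^{-2}\zeta\,\nu_{2},\qquad\int_{M}\varrho^{-2}\zeta\,\nu_{3}.
\]
In the given basis of $\cZ$ it converges to an invertible diagonal matrix. By the flux formula, the coefficients of $\varrho^{2}H[\varphi]$ are therefore at most $Ct^{2}|\Phi|$. This proves (iii).

Finally apply the flux formula to the rotation about the vertical axis. On $\cK_{a}$ this field differs by $O(r)$ from its value at $p_{a}$, and $\int r\,\zeta_{a,0}\,d\hat A=O(t)$. The remaining inequality in (ii) follows.
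\end{proof}

\subsection{The reduction theorem}
Let $G$ be a symmetry group and $\sigma$ an irreducible real representation of $G$. A subscript $\sigma$ denotes restriction to the $\sigma$-isotypic component.

\begin{theorem}[Reduction of the second variation]\label{thm:reduction}
Let $t$ be small, let $\Phi(p,\gamma,t)=0$, and put $M=M(p,\gamma,t)$. There is a $G$-invariant real quadratic form $\tilde\fq$ on $\bC^{\cA}$, with $|\tilde\fq(\xi)-\fq(\xi)|\le t^{1/4}|\xi|^{2}$, such that for every $\sigma$
\[
\ind_{\sigma}(M)=\dim(\bR^{\cA})_{\sigma}+\ind_{\sigma}(\tilde\fq),\qquad
\nul_{\sigma}(M)=\nul_{\sigma}(\tilde\fq)+
\begin{cases}1&\text{if $\sigma$ is trivial,}\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Since $M$ is minimal, elliptic regularity extends \eqref{eq:U} to all $k$. We associate linearly with each $\xi\in\bC^{\cA}$ an approximate Jacobi field $w_{\xi}$. In the estimates we assume $|\xi|=1$.

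\emph{Step 1: linearised matching.} Put $\eta:=\Lambda^{-1}B\xi\in Z$. The derivative of $\partial_{c}\fe$ in the direction $(\xi,\eta)$ has projection $B\xi-\Lambda\eta=0$ onto $Z$. So it equals $-t^{-1}D^{\mathsf T}\dot h$ for a unique $\dot h\in\bR^{N}$ with $\dot h_{1}=0$. Let a dot over a function denote its derivative when $(p,c,h)$ moves in the direction $(\xi,\eta,\dot h)$. The function $\dot u_{j}$ is harmonic away from the necks, and it is bounded at infinity because $D\eta=0$.

By \eqref{eq:de} and the choice of $\dot h$,
\[
\sum_{j}D_{ja}\bigl(\dot R_{ja}+\xi_{a}\cdot\nabla R_{ja}\bigr)(p_{a})=2t\eta_{a}\bigl(\log(2/\tau_{a})-1\bigr).
\]
Put $\lambda_{a}:=\eta_{a}/c_{a}$. Then there is a number $\dot y_{a}$ such that, for both $j$ with $D_{ja}\ne0$,
\begin{equation}\label{eq:linmatch}
\bigl(\dot R_{ja}+\xi_{a}\cdot\nabla R_{ja}\bigr)(p_{a})=\dot y_{a}+D_{ja}\tau_{a}\lambda_{a}\bigl(\log(2/\tau_{a})-1\bigr).
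\end{equation}
We have $\lambda_{a}\prec1$ and $\dot h,\dot y\prec t$.

\emph{Step 2: the test function.} Consider the vector field
\[
K_{a}(z,y):=\bigl(\xi_{a}+\lambda_{a}(z-p_{a}),\ \dot y_{a}+\lambda_{a}(y-y_{a})\bigr).
\]
It is the sum of a translation and a dilation, so $K_{a}\cdot\nu$ is an exact Jacobi field on $M$. On the $j$-th sheet it is approximated by $(-1)^{j}f_{ja}$, where
\[
f_{ja}:=\dot y_{a}+\lambda_{a}(u_{j}-y_{a})-\bigl(\xi_{a}+\lambda_{a}(z-p_{a})\bigr)\cdot\nabla u_{j}.
\]
The function $f_{ja}$ is harmonic in a punctured disc about $p_{a}$. Its singular part is
\begin{equation}\label{eq:sing}
D_{ja}\tau_{a}\bigl(\lambda_{a}\log r-\xi_{a}\cdot\nabla\log r\bigr),
\end{equation}
which is also the singular part of $\dot u_{j}$. Their difference is the harmonic function
\[
e_{ja}:=\dot u_{j}-f_{ja}=\dot R_{ja}+D_{ja}\tau_{a}\lambda_{a}-\dot y_{a}-\lambda_{a}(R_{ja}-y_{a})+\bigl(\xi_{a}+\lambda_{a}(z-p_{a})\bigr)\cdot\nabla R_{ja}.
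\]
By \eqref{eq:y} and \eqref{eq:linmatch},
\begin{equation}\label{eq:e}
e_{ja}(p_{a})=0,\qquad\nabla e_{ja}(p_{a})=\nabla\dot R_{ja}(p_{a})+\nabla^{2}R_{ja}(p_{a})\,\xi_{a}.
\end{equation}
In particular $e_{ja}\prec tr$.

Let $\chi_{1}:=\chi(r/t^{1/6})$. Define $w_{\xi}:=(1-\chi_{1})K_{a}\cdot\nu+\chi_{1}(-1)^{j}\dot u_{j}$ on the part of the $j$-th sheet in the neck $a$, and $w_{\xi}:=(-1)^{j}\dot u_{j}$ on the rest of that sheet. Then $w_{\xi}\in\cH$, and the map $\xi\mapsto w_{\xi}$ is equivariant.

\emph{Step 3: the residual.} Let $\hat L_{M}$ be $\varrho^{2}$ times the Jacobi operator of $M$. For $r\le t^{1/6}$ we have $\hat L_{M}w_{\xi}=0$.

On the annuli $t^{1/6}\le r\le2t^{1/6}$, estimate \eqref{eq:U} gives $(-1)^{j}K_{a}\cdot\nu-f_{ja}\prec t^{3/2}$. There we also have $f_{ja}\prec t^{5/6}$ and $e_{ja}\prec t^{7/6}$, and all three bounds hold with scale-invariant derivatives. Hence, on these annuli,
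\[
(-1)^{j}w_{\xi}-f_{ja}\prec t^{7/6},\qquad
(-1)^{j}\hat L_{M}w_{\xi}-\varrho^{2}\Delta_{\bC}(\chi_{1}e_{ja})\prec t^{3/2}.
\]

On the rest of $M$ we have $w_{\xi}\prec t^{5/6}$. There $\dot u_{j}$ is harmonic, and the coefficients of $\hat L_{M}$ differ from those of $\varrho^{2}\Delta_{\bC}$ by $O(t^{2}\varrho^{-2})$. So $\hat L_{M}w_{\xi}\prec t^{5/2}\omega$. Altogether $\hat L_{M}w_{\xi}\prec t^{7/6}\omega$, and consequently
\begin{equation}\label{eq:residual}
\|Q(w_{\xi},\cdot)\|_{\cH^{*}}\prec t^{7/6}.
\end{equation}

\emph{Step 4: the second variation.} Integrate by parts. There are no boundary terms at infinity, since $\dot u_{j}$ is bounded with gradient $O(|z|^{-2})$. By Step 3, up to an error $\prec t^{7/3}$,
\[
Q(w_{\xi})=-\sum_{a,j}\int f_{ja}\,\Delta_{\bC}(\chi_{1}e_{ja})\,dx\,dy
=-\sum_{a,j}\oint_{r=2t^{1/6}}\bigl(f_{ja}\,\partial_{r}e_{ja}-e_{ja}\,\partial_{r}f_{ja}\bigr),
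\]
the sums running over the pairs with $D_{ja}\ne0$. The regular part of $f_{ja}$ contributes nothing to the last integral. By \eqref{eq:e}, neither does the logarithm in \eqref{eq:sing}. The dipole contributes
\[
2\pi\sum_{a,j}D_{ja}\tau_{a}\,\xi_{a}\cdot\nabla e_{ja}(p_{a})=2\pi t^{2}\sum_{a}c_{a}\,\xi_{a}\cdot(\nabla_{p_{a}}V_{a})^{\textstyle\cdot} .
\]
By \eqref{eq:de}, the last sum equals
\[
\sum_{a}\xi_{a}\cdot(\nabla_{p_{a}}\fe)^{\textstyle\cdot}-\sum_{a}\lambda_{a}\,\xi_{a}\cdot\nabla_{p_{a}}\fe .
\]
The first term is $\re\cW''(\xi,\xi)+\langle B\xi,\eta\rangle=\fq(\xi)$. The second is $\prec t^{1/2}$, because $\Phi=0$. Thus
\begin{equation}\label{eq:Qw}
Q(w_{\xi})-2\pi t^{2}\fq(\xi)\prec t^{7/3}.
\end{equation}

\emph{Step 5: conclusion.} On bounded ranges of $s$ in $\cK_{a}$ we have $w_{\xi}=\pm\,\xi_{a}\cdot e^{i\theta}\sech s+o(1)$ and $\nu_{3}=\mp\tanh s+o(1)$, and both functions are uniformly bounded. So the pairing between $\cZ$ and $Y:=\{w_{\xi}\}+\bR\nu_{3}$ is nondegenerate, and $\cH=X\oplus Y$.

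By Proposition \ref{prop:gap} there is a unique $x_{\xi}\in X$ such that $w_{\xi}-x_{\xi}$ is $Q$-orthogonal to $X$. By \eqref{eq:residual}, $\|x_{\xi}\|\prec t^{7/6}$. Define
\[
2\pi t^{2}\,\tilde\fq(\xi):=Q(w_{\xi}-x_{\xi})=Q(w_{\xi})-Q(x_{\xi}).
\]
Then $\tilde\fq(\xi)-\fq(\xi)\prec t^{1/3}$ by \eqref{eq:Qw}. The decomposition
\[
\cH=X\oplus\{w_{\xi}-x_{\xi}:\xi\in\bC^{\cA}\}\oplus\bR\nu_{3}
\]
is $Q$-orthogonal and $G$-invariant. The function $\nu_{3}$ is invariant and lies in the kernel of $Q$. On $X_{\sigma}$ the form is nondegenerate, of index $\dim(X_{-})_{\sigma}=\dim(\bR^{\cA})_{\sigma}$. The theorem follows.
\end{proof}

\section{Configurations of rings}\label{sec:rings}

Fix $m\ge3$ and put $\epsilon:=e^{2\pi i/m}$. For $w\ne0$, the \emph{ring} $w$ is the set $\{z:z^{m}=w\}$. We consider configurations with $N=4$ which are made of rings and of necks at the origin. The force $\partial_{p_a}\cW$ on a neck at the origin vanishes by symmetry. For $p$ in the ring $w$ we have
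\begin{equation}\label{eq:ringforce}
\sum_{q^{m}=w,\ q\ne p}\frac{2p}{p-q}=m-1,\qquad\sum_{q^{m}=w'}\frac{p}{p-q}=\frac{mw}{w-w'}\quad(w'\ne w).
\end{equation}
Let $F_{i}$ be the sum of the weights of the necks in the layer $i$. The configuration is ordered if and only if
\begin{equation}\label{eq:ordered}
2F_{1}>F_{2},\qquad2F_{2}>F_{1}+F_{3},\qquad2F_{3}>F_{2}.
\end{equation}

\subsection{Fourier modes}
Label the rings by an index $\mu$. Write $\rho_{\mu}\epsilon^{j}$ for the points of the ring $\mu$ and $\gamma_{\mu}$ for their weight. For $0\le k<m$, a vector $\xi\in\bC^{\cA}$ \emph{of mode $k$} vanishes at the origin and equals $A_{\mu}\epsilon^{jk}p$ at $p=\rho_{\mu}\epsilon^{j}$, for some $A_\mu\in\bC$. Set
\begin{equation}\label{eq:S}
S_{k}(\rho):=\sum_{j=0}^{m-1}\epsilon^{jk}\frac{\rho\epsilon^{j}}{(1-\rho\epsilon^{j})^{2}}
=\frac{m\rho^{m-k}(m-k+k\rho^{m})}{(1-\rho^{m})^{2}} .
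\end{equation}
The second expression follows by expanding in powers of $\rho$.

\begin{lemma}\label{lem:modes}
At a balanced configuration, $\cW''$ pairs the mode $k$ only with the mode $-k$ modulo $m$. It does so through $m$ times the matrix $H^{k}$ with entries
\[
H^{k}_{\mu\mu}=k(m-k)\gamma_{\mu}^{2}-\sum_{\mu'\ne\mu}J_{\mu\mu'}\gamma_{\mu}\gamma_{\mu'}S_{0}(\rho_{\mu'}/\rho_{\mu}),\qquad
H^{k}_{\mu\mu'}=J_{\mu\mu'}\gamma_{\mu}\gamma_{\mu'}S_{k}(\rho_{\mu'}/\rho_{\mu}).
\]
If there are just two rings, $1$ and $w$, lying in adjacent layers and with weights $\gamma'$ and $\gamma''$, then
\begin{equation}\label{eq:det}
\det H^{k}=\gamma'\gamma''k(m-k)\Bigl(\gamma'\gamma''k(m-k)+\frac{m^{2}w}{(1-w)^{2}}\bigl(\gamma'^{2}-\gamma'\gamma''+\gamma''^{2}\bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
At a critical point the Hessian may be computed in the coordinates $\log p_{a}$. The interactions with necks fixed at the origin are linear in these coordinates. So, for $\xi_{a}=v_{a}p_{a}$,
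\[
\cW''(\xi,\xi)=-\frac12\sum_{a\ne b}J_{ab}\gamma_{a}\gamma_{b}\frac{p_{a}p_{b}}{(p_{a}-p_{b})^{2}}(v_{a}-v_{b})^{2},
\]
where the sum runs over the necks on rings. The entries follow from \eqref{eq:S} and from the identity $\sum_{j=1}^{m-1}\sin^{2}(\pi jk/m)/\sin^{2}(\pi j/m)=k(m-k)$. For \eqref{eq:det}, note that $S_{0}(\rho)=S_{0}(1/\rho)=m^{2}w/(1-w)^{2}$ with $w=\rho^m$, and that $S_{k}(\rho)S_{k}(1/\rho)=k(m-k)S_{0}+S_{0}^{2}$ by \eqref{eq:S}.
\end{proof}

\subsection{Layers with $1$, $m$ and $2m$ necks}

\begin{proposition}\label{prop:first}
For every $m\ge3$ there is a balanced, ordered, nondegenerate and uneven configuration with $N=4$ and $n=3m+1$.
\end{proposition}

\begin{proof}
\emph{Balance.} Put $\alpha:=1-1/m\in[\frac23,1)$. The first layer is the origin. The second layer is the ring $1$, with weight $\gamma_{2}=x$. The third layer consists of two rings $w_{1}$ and $w_{2}$, with weight $\gamma_{3}=1$. Let $P(w):=(w-w_{1})(w-w_{2})$. By \eqref{eq:ringforce}, the third layer is balanced if
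\begin{equation}\label{eq:ode}
w(w-1)P''+\bigl(\alpha(w-1)-xw\bigr)P'=2(1+\alpha-x)P .
\end{equation}
For $x$ in the interval $I:=(\alpha+1,\alpha+2)$, this equation has the solution
\[
P(w)=w^{2}+\frac{2(1+\alpha)}{x-\alpha-2}\,w+\frac{\alpha(1+\alpha)}{(x-\alpha-2)(x-\alpha-1)} .
\]
The constant term is negative, so the roots satisfy $w_{2}<0<w_{1}$ and are analytic in $x\in I$. At $w=1$, equation \eqref{eq:ode} reads $xP'(1)=2(x-1-\alpha)P(1)$. Since the roots are simple, $P(1)\ne0$. The second layer is balanced if $\gamma_{1}=(m-1)x-mP'(1)/P(1)$. With this choice,
\[
\frac1m(F_{1},F_{2},F_{3})=\Bigl(\alpha x-2+\frac{2(1+\alpha)}{x},\ x,\ 2\Bigr).
\]

\emph{Order.} At $x=2$ this vector is $(3\alpha-1,2,2)$. There the last two inequalities in \eqref{eq:ordered} hold, and $2F_{1}-F_{2}\ge0$. The derivative of $2F_{1}-F_{2}$ at $x=2$ is $m(\alpha-2)<0$. So the weights are positive and the configuration is ordered for all $x$ in an interval $(2-\varepsilon,2)\subset I$.

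\emph{The remaining conditions.} We have $\partial W/\partial\gamma_{1}=-mx\ne0$. Translations lie in the kernel of $\cW''$, and the modes span a complement to them. So $\cW''$ has rank $n-2=3(m-1)+2$ provided that $\det H^{k}\ne0$ for $1\le k<m$ and that $H^{0}$ has a nonzero $2\times2$ minor. The difference of the values of $V$ on the rings $w_{1}$ and $w_{2}$ is
\begin{equation}\label{eq:Vdiff}
2\alpha\log\Bigl|\frac{w_{1}}{w_{2}}\Bigr|-x\log\Bigl|\frac{w_{1}-1}{w_{2}-1}\Bigr| .
\end{equation}
These determinants and this difference are analytic functions of $x\in I$. It therefore suffices to show that none of them vanishes identically. Let $x\uparrow x_{*}:=\alpha+2$. Then $w_{1}\to+\infty$ and $w_{2}\to-\alpha/2$.

Since $2\alpha<x_{*}$, the difference \eqref{eq:Vdiff} tends to $-\infty$.

Next, $S_{k}(\rho)\to0$ as $\rho\to0$ or $\rho\to\infty$, so the ring $w_{1}$ decouples. By \eqref{eq:det}, for $1\le k<m$ the limit of $\det H^{k}$ is a positive multiple of
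\[
k(m-k)-2\alpha m^{2}\,\frac{x_{*}^{2}-x_{*}+1}{x_{*}^{3}}\le\frac{m^{2}}4-\frac{7m^{2}}{27}<0 .
\]
Here we used $2\alpha\ge1$ and $2<x_{*}<3$.

Finally, $-m^{-2}H^{0}$ is the Laplacian of a triangle with edge weights
\[
b_{01}=-\frac{xw_{1}}{(w_{1}-1)^{2}},\qquad b_{02}=-\frac{xw_{2}}{(w_{2}-1)^{2}},\qquad b_{12}=\frac{2w_{1}w_{2}}{(w_{1}-w_{2})^{2}} .
\]
Its principal minor is $b_{01}b_{02}+b_{12}(b_{01}+b_{02})$. Multiplied by $w_{1}$, this converges to the limit of $(2w_{2}-x)b_{02}$, which is nonzero.

Thus all but a discrete set of $x\in(2-\varepsilon,2)$ give a configuration as required.
\end{proof}

\subsection{Layers with $1$, $m$ and $m+1$ necks}\label{ss:second}
Let $x>\frac12$ with $x\ne1$, and put $w:=x/(x-1)$. The first layer is the origin. The second layer is the ring $1$, with $\gamma_{2}=1$. The third layer consists of the origin and the ring $w$. So $n=2m+2$, and the dihedral group $G_{m}$ generated by $z\mapsto\epsilon z$ and $z\mapsto\bar z$ is a symmetry group.

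By \eqref{eq:ringforce}, the quantities $\gamma_{a}^{-1}p_{a}\partial_{p_{a}}\cW$ on the two rings are
\begin{equation}\label{eq:second}
m-1-\gamma_{1}-\gamma_{3}(m+1-mx)\qquad\text{and}\qquad(m+1)\gamma_{3}-mx .
\end{equation}
They vanish for exactly one pair $(\gamma_{1},\gamma_{3})$. We call the result the \emph{configuration $x$}. It has $\gamma_{3}=mx/(m+1)$ and
\begin{equation}\label{eq:F2}
\frac1m(F_{1},F_{2},F_{3})=\Bigl(1-\frac1m-x+\frac{mx^{2}}{m+1},\ 1,\ x\Bigr).
\end{equation}
By \eqref{eq:det}, for $1\le k<m$ the number $\det H^{k}$ is a positive multiple of
\begin{equation}\label{eq:det2}
k(m-k)+m(m+1)(x-1)(\gamma_{3}^{2}-\gamma_{3}+1).
\end{equation}

\begin{lemma}\label{lem:second}\leavevmode
\begin{enumerate}
\item[(i)] If $m\ge4$ and $x>1$ is close to $1$, the configuration $x$ is ordered and uneven, $H^{0}$ has rank $1$, and $\det H^{k}\ne0$ for $1\le k<m$.
\item[(ii)] If $m\ge6$ is even, the configuration $x$ is ordered for all $x\in[\frac35,\frac45]$. The number $\det H^{m/2}$ is negative at $x=\frac35$ and positive at $x=\frac45$.
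\item[(iii)] Suppose that the configuration $x$ is ordered for all $x$ in a compact interval $[x_{0},x_{1}]$, possibly a point. For small $t$ there is a compact connected set of triples $(x,\gamma_{1},\gamma_{3})$ with $\Phi=0$ which projects onto $[x_{0},x_{1}]$. As $t\to0$, the pair $(\gamma_{1},\gamma_{3})$ converges uniformly on this set to the weights of the configuration $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At $x=1$ the first entry of \eqref{eq:F2} is $\frac m{m+1}-\frac1m\in(\frac12,1)$, so \eqref{eq:ordered} holds for $x$ near $1$. In the third layer, the value of $V$ on the ring exceeds its value at the origin by $2\gamma_{3}\log m+\log|x-1|$, which is nonzero for $x$ near $1$. The claims on $H^{k}$ follow from $S_{0}\ne0$ and from \eqref{eq:det2}.

(ii) The minimum over all $x$ of the first entry of \eqref{eq:F2} is $\frac12+\frac{m-5}{4m}>\frac12$. The other two inequalities in \eqref{eq:ordered} hold for $\frac12<x<1$. Since $\frac34\le\gamma_{3}^{2}-\gamma_{3}+1\le1$, the expression \eqref{eq:det2} with $k=m/2$ is at most $\frac14m^{2}-\frac3{10}m(m+1)<0$ at $x=\frac35$. At $x=\frac45$ it is at least $\frac14m^{2}-\frac15m(m+1)>0$.

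(iii) The vector $\Phi$ is $G_{m}$-invariant. So it vanishes at the origin, and it is radial on the rings, each of whose points lies on a mirror. The equation $\Phi=0$ thus amounts to the two real equations $\gamma_{a}^{-1}p_{a}\cdot\Phi_{a}=0$, one for each ring. By Proposition \ref{prop:exist}(i) and \eqref{eq:c}, their left-hand sides converge uniformly to \eqref{eq:second} as $t\to0$. For fixed $x$, the pair \eqref{eq:second} is an invertible affine function of $(\gamma_{1},\gamma_{3})$. So the degree on a small disc about its zero is $\pm1$, and there are no zeros on the boundary of the disc. The Leray--Schauder continuation theorem \cite{LS} gives the connected set, and the convergence follows from the uniqueness of the limiting zero.
\end{proof}

\section{Proofs of Theorems A, B and C}\label{sec:proof}

If $\Phi=0$, then $\nu_{1},\nu_{2},\nu_{3}$ and the field induced by the rotation about the vertical axis are bounded Jacobi fields on $M(p,\gamma,t)$. They are linearly independent. Indeed, the only nonflat minimal surface of finite total curvature which is invariant under a one-parameter group of rigid motions is the catenoid, whereas $N\ge3$.

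\begin{proof}[Proof of Theorem C]
\emph{Existence.} Let $F:=\overline{\partial_{p}\cW}$, evaluated at $c=\gamma$ and regarded as a function of the configuration. It satisfies $\sum_{a}F_{a}=0$ and $\sum_{a}\bar p_{a}F_{a}=W(\gamma)\in\bR$ identically. At the given balanced configuration, its differential therefore takes values in
\[
\cN:=\Bigl\{v\in\bC^{\cA}:\sum_{a}v_{a}=0,\ \im\sum_{a}\bar p_{a}v_{a}=0\Bigr\},\qquad\dim_{\bR}\cN=2n-3 .
\]
The partial differential in $p$ takes values in the hyperplane of $\cN$ where $\sum_{a}\bar p_{a}v_{a}=0$. It is onto this hyperplane because $\cW''$ has rank $n-2$. Since $dW\ne0$, the full differential is onto $\cN$.

Let $\pi_{\cN}$ be the orthogonal projection onto $\cN$. Choose a small affine ball of dimension $2n-3$, centred at $(p,\gamma)$, on which $\pi_{\cN}F$ is a diffeomorphism. By Proposition \ref{prop:exist}(i) and \eqref{eq:c}, $\pi_{\cN}\Phi\to\pi_{\cN}F$ uniformly on this ball. So $\pi_{\cN}\Phi$ has a zero $(p^{t},\gamma^{t})$, and these zeros converge to $(p,\gamma)$.

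At such a zero $\Phi\in\cN^{\perp}$. On the other hand, Proposition \ref{prop:exist}(ii) shows that the three functionals which define $\cN$ take values $o(|\Phi|)$ on $\Phi$. Hence $\Phi=0$. We put $M_{t}:=M(p^{t},\gamma^{t},t)$.

\emph{Index.} Apply Theorem \ref{thm:reduction} with the trivial group. By Proposition \ref{prop:signature} with $E=\bC^{\cA}$, the form $\tilde\fq$ has at least $n-2$ negative and at least $n-1$ positive eigenvalues. Moreover $\nul(\tilde\fq)=\nul(M_{t})-1\ge3$. These three numbers add up to $2n=\dim_{\bR}\bC^{\cA}$, so all three inequalities are equalities. Therefore $\ind(M_{t})=n+(n-2)$ and $\nul(M_{t})=4$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem C to the configuration of Proposition \ref{prop:first}. The genus is $n-3=3m-2$ and the index is $2n-2=6m$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) Let $m$ be odd, and use the configuration $x$ of Section \ref{ss:second} with $m$ replaced by $m':=(3m-1)/2\ge4$ and with $x$ as in Lemma \ref{lem:second}(i). Then $n=2m'+2=3m+1$. By Lemma \ref{lem:second}(iii) there is a $G_{m'}$-invariant surface $M$ with $\Phi=0$, of genus $3m-2$ and with four ends.

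Apply Theorem \ref{thm:reduction} to the group $\bZ_{m'}$ of rotations. Its two-dimensional representations contribute even numbers to the index, so it suffices to examine the one-dimensional ones.

For the trivial representation $\sigma$ we have $\dim(\bR^{\cA})_{\sigma}=4$, the number of orbits of necks. The space $E=(\bC^{\cA})_{\sigma}$ is the mode $0$. It has real dimension $4$, and $\cW''$ has rank $1$ on it. By Proposition \ref{prop:signature}, $\tilde\fq|_{E}$ has at least one negative and at least two positive eigenvalues. It also has a kernel, because $\nu_{3}$ and the rotation field are both $\bZ_{m'}$-invariant. So $\ind_{\sigma}(M)=4+1=5$.

If $m'$ is even, there is one more representation $\sigma$, in which the generator acts by $-1$. Then $\dim(\bR^{\cA})_{\sigma}=2$, and $(\bC^{\cA})_{\sigma}$ is the mode $m'/2$. On it $\tilde\fq$ converges to the real part of a nondegenerate complex form in two variables. So $\ind_{\sigma}(M)=2+2=4$.

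In both cases $\ind(M)$ is odd.

(ii) Let $m\ge6$ be even. Let $\sigma$ be the character of $G_{m}$ which takes the value $-1$ on $z\mapsto\epsilon z$ and the value $1$ on $z\mapsto\bar z$. For $x\in[\frac35,\frac45]$ we have $w<0$. Take $\rho_{1}=1$ and $\rho_{2}=|w|^{1/m}e^{i\pi/m}$.

The space $(\bC^{\cA})_{\sigma}$ consists of the vectors of mode $m/2$ with $A_{1}$ real and $A_{2}$ imaginary. By \eqref{eq:S}, the matrix $H^{m/2}$ is symmetric, with real diagonal and imaginary off-diagonal entries. In the coordinates $(A_{1},\im A_{2})$, the form $\re\cW''$ on $(\bC^{\cA})_{\sigma}$ therefore has determinant $-m^{2}\det H^{m/2}$. By Lemma \ref{lem:second}(ii), this form is nondegenerate at $x=\frac35$ and at $x=\frac45$, and its two indices there have opposite parities.

Fix a small $t$ and consider the connected set of minimal surfaces given by Lemma \ref{lem:second}(iii) over $[\frac35,\frac45]$. They have genus $n-3=2m-1$ and four ends. Since $\tilde\fq$ is close to $\re\cW''$, Theorem \ref{thm:reduction} shows that $\ind_{\sigma}$ takes different values at $x=\frac35$ and at $x=\frac45$.

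Under the local identifications used in Proposition \ref{prop:exist}, which can be chosen equivariant, the forms $Q$ depend continuously on the parameters. Each is a compact perturbation of a coercive form on $\cH$. So $\ind_{\sigma}$ is locally constant wherever $\nul_{\sigma}=0$. By connectedness, some surface $M$ in the set carries a bounded Jacobi field $u\ne0$ of type $\sigma$.

The rotation $z\mapsto\epsilon z$ fixes the four points at infinity of $\overline M$ and changes the sign of $u$. Hence $u$ tends to zero at every end. Killing fields form a representation of $\bZ_{m}$ whose weights are $0$ and $\pm1$, while $u$ has weight $m/2\ge3$. So $u$ is not induced by a Killing field, and $M$ is degenerate.
\end{proof}

\section{The dilation eigenvalue}\label{sec:remarks}

\subsection{The mechanism}
Dilating a balanced configuration, with the neck sizes held fixed, changes $V_{a}$ at the rate $(Jc)_{a}-2c_{a}$. The first term lies in the range of $D^{\mathsf T}$ and is absorbed by moving the sheets vertically. The second cannot be absorbed when the necks of a layer have different sizes. It then drives a circulation around the cycles of the graph, and the energy of this circulation is positive. The differences in size are of order $\ell^{-1}$ and the conductances are of order $\ell^{-1}$, which accounts for the order $\ell^{-3}$ of $\fq(p)$.

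\subsection{Configurations which are not uneven}
If a symmetry group acts transitively on every layer, then $Bp=0$ and our estimates do not determine the sign of the dilation eigenvalue. This is the case for one neck at the origin below a single ring, the configuration associated with the Costa--Hoffman--Meeks family. Without the hypothesis of unevenness, the proof of Theorem C gives only $\ind(M_{t})\in\{2n-2,2n-1\}$.

\begin{problem}
Is $\ind(M_{t})=2n-1$ whenever the configuration is nondegenerate and has a symmetry group acting transitively on every layer?
\end{problem}

\subsection{Small even indices}
Theorem A and \cite{CM1} show that the least positive even index of a complete embedded minimal surface in $\bR^{3}$ lies between $4$ and $18$. We have not tried to minimise the number of necks, and we make no claim about index $4$.

\begin{problem}
Which even integers are Morse indices of complete embedded minimal surfaces in $\bR^{3}$?
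\end{problem}

\begin{thebibliography}{99}

\bibitem{CM1} O.~Chodosh and D.~Maximo, \emph{On the topology and index of minimal surfaces}, J. Differential Geom. \textbf{104} (2016), 399--418.

\bibitem{CM2} O.~Chodosh and D.~Maximo, \emph{On the topology and index of minimal surfaces II}, J. Differential Geom. \textbf{123} (2023), 431--459.

\bibitem{Choe} J.~Choe, \emph{Index, vision number and stability of complete minimal surfaces}, Arch. Rational Mech. Anal. \textbf{109} (1990), 195--212.

\bibitem{EK} N.~Ejiri and M.~Kotani, \emph{Index and flat ends of minimal surfaces}, Tokyo J. Math. \textbf{16} (1993), 37--48.

\bibitem{ES} N.~Ejiri and T.~Shoda, \emph{The Morse index of a triply periodic minimal surface}, Differential Geom. Appl. \textbf{58} (2018), 177--201.

\bibitem{FC} D.~Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. \textbf{82} (1985), 121--132.

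\bibitem{Kap} N.~Kapouleas, \emph{Minimal surfaces in the round three-sphere by doubling the equatorial two-sphere, I}, J. Differential Geom. \textbf{106} (2017), 393--449.

\bibitem{KZ} N.~Kapouleas and J.~Zou, \emph{Index and nullity of minimal surface doublings, I}, preprint, 2025.

\bibitem{KS} M.~Karpukhin and M.~B.~Schulz, \emph{Index and nullity of minimal surfaces via representation theory}, arXiv:2610.03023.

\bibitem{LS} J.~Leray and J.~Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{51} (1934), 45--78.

\bibitem{LR} F.~J.~L\'opez and A.~Ros, \emph{Complete minimal surfaces with index one and stable constant mean curvature surfaces}, Comment. Math. Helv. \textbf{64} (1989), 34--43.

\bibitem{MR} S.~Montiel and A.~Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, Global Differential Geometry and Global Analysis (Berlin, 1990), Lecture Notes in Math. \textbf{1481}, Springer, 1991, 147--174.

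\bibitem{Morabito} F.~Morabito, \emph{Index and nullity of the Gauss map of the Costa--Hoffman--Meeks surfaces}, Indiana Univ. Math. J. \textbf{58} (2009), 677--707.

\bibitem{Nayatani} S.~Nayatani, \emph{Morse index and Gauss maps of complete minimal surfaces in Euclidean 3-space}, Comment. Math. Helv. \textbf{68} (1993), 511--537.

\bibitem{PR} J.~P\'erez and A.~Ros, \emph{The space of properly embedded minimal surfaces with finite total curvature}, Indiana Univ. Math. J. \textbf{45} (1996), 177--204.

\bibitem{Pig} A.~Pigazzini, \emph{Yau's conjecture for the stacked Clifford tori of Wiygul}, arXiv:2609.07423.

\bibitem{TGM} C.~A.~Toro Cardona, C.~Granada-Palacio and I.~Miranda, \emph{On the Morse index of nonorientable minimal surfaces in $\bR^{3}$}, arXiv:2609.40074.

\bibitem{T1} M.~Traizet, \emph{An embedded minimal surface with no symmetries}, J. Differential Geom. \textbf{60} (2002), 103--153.

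\bibitem{T2} M.~Traizet, \emph{Exploring the space of embedded minimal surfaces of finite total curvature}, Experiment. Math. \textbf{17} (2008), 205--221.

\end{thebibliography}

\end{document}
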